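\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\DeclareMathOperator{\VC}{VC}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Anull}{\mathsf{A}_{\mathrm{null}}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\eps}{\varepsilon}

\title{Unlearnable families of finite VC-dimension}
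\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a family of Borel sets of finite VC-dimension, with no further measurability assumption, we ask whether it is PAC learnable. Pestov proved that it is under Martin's Axiom, and asked what remains true in ZFC. We show that this form of the fundamental theorem of statistical learning is independent of ZFC. Consistently, there is a chain of $F_\sigma$ subsets of $[0,1]$, hence a family of VC-dimension $1$, which no rule learns, even a randomized and improper one. Using cofinal families of finite VC-dimension, we also find the exact strength of the theorem for distributions with no singular continuous part: if $2^{\aleph_0}<\aleph_\omega$, it holds for them if and only if Freiling's axiom of symmetry for null sets fails.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Cc$ be a family of Borel subsets of $X=[0,1]$. There are two classical senses in which $\Cc$ may be simple:
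\begin{enumerate}
\item\label{it:vc} It is a \emph{VC-class}: there is a bound on the size of the finite sets $s$ all of whose subsets have the form $s\cap C$ with $C\in\Cc$.
\item\label{it:pac} It is \emph{(PAC) learnable}: there is a rule which, told which of $m$ random points belong to an unknown $C\in\Cc$, returns with high probability a set close to $C$. The number $m$ may depend on the required accuracy and confidence, but not on $C$ or on the distribution of the points; see Definition~\ref{def:learn}.
\end{enumerate}

The fundamental theorem of statistical learning \cite{VC71,BEHW89} says that (\ref{it:vc}) and (\ref{it:pac}) are equivalent. Its proof of (\ref{it:vc})$\Rightarrow$(\ref{it:pac}) applies Fubini's theorem to a set defined by quantifying over $\Cc$. It therefore needs a measurability assumption on the family as a whole, called \emph{well-behavedness} in \cite{BEHW89}. Under this assumption every rule which returns a member of $\Cc$ agreeing with the sample succeeds. Such rules are called \emph{consistent}.

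Without the assumption, some consistent rules may fail. This was shown under the continuum hypothesis in \cite{BEHW89}, by adapting an example of Durst and Dudley \cite{DD80}; see also \cite{BD15}. Recently Campos, Fernandes and Rodrigues removed the continuum hypothesis.

\begin{fct}[{\cite[Theorem 1.1]{CFR26}}]\label{fct:cfr}
There is a family of Borel subsets of $X$ of VC-dimension $1$, and a consistent rule which does not learn it.
\end{fct}

The failure of one rule leaves room for another to succeed. Pestov observed that the family from \cite{BEHW89} is in fact learnable, and proved much more.

\begin{fct}[{\cite[Theorems 2 and 13]{Pes11}}]\label{fct:pestov}
Assume Martin's Axiom. Then every VC-class of Borel subsets of $X$ is learnable.
\end{fct}

In \cite[Section V]{Pes11} he asked to what extent his results remain true in ZFC. Fact~\ref{fct:cfr} answers the part of his question which concerns consistent rules. What is left is the main result of that paper:

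\begin{que}\label{que:main}
Does ZFC prove that every VC-class of Borel subsets of $X$ is learnable?
\end{que}

We show that it does not, already in the smallest possible dimension.

\begin{thm}[Theorem~\ref{thm:main}(\ref{it:chain},\ref{it:indep})]\label{thm:intro-chain}
It is consistent with ZFC that there is a family of $F_\sigma$ subsets of $X$, linearly ordered by inclusion, which is not learnable. Hence the statement that every VC-class of Borel sets is learnable is independent of ZFC.
\end{thm}

Here the rule may be randomized and may return arbitrary subsets of $X$. It need not be measurable, as we only ask that it fail with small outer probability. The distributions which defeat it are mixtures of Lebesgue measure with a finitely supported measure. This suggests asking exactly what is needed in order to learn under distributions of this kind.

Let $\Pp_0$ be the set of Borel probability measures on $X$ which are the sum of an absolutely continuous measure and a discrete one. Let $\Anull$ be Freiling's axiom of symmetry for null sets \cite{Fre86}: whenever $f$ assigns a Lebesgue null set to each point of $X$, there are $x,y$ with $x\notin f(y)$ and $y\notin f(x)$.

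\begin{thm}[Theorem~\ref{thm:main}(\ref{it:positive},\ref{it:exact})]\label{thm:intro-exact}${}$
\begin{enumerate}
\item If $\Anull$ fails, then every VC-class of Borel sets is learnable under $\Pp_0$.
\item If $2^{\aleph_0}=\aleph_n$ with $n<\omega$, then there is a family of countable and co-countable subsets of $X$, of VC-dimension at most $2n+1$, which is learnable under $\Pp_0$ if and only if $\Anull$ fails.
\end{enumerate}
\end{thm}

The method has two further consequences. Consistently, a family of Borel sets can be learnable online with three mistakes and yet not be PAC learnable (Proposition~\ref{prop:online}). Also, Martin's Axiom cannot be dropped from the solution in \cite{Pes13} of Vidyasagar's problem on learning under non-atomic measures (Corollary~\ref{cor:nonatomic}).

Independence results are known for other models of learning, starting with the work of Ben-David, Hrube\v{s}, Moran, Shpilka and Yehudayoff on estimating the maximum \cite{BHMSY19}. The closest one is due to Ben-David, Mansouri and Mehrotra \cite{BMM26}. It concerns a family of VC-dimension $2$ and deterministic proper rules which see only positive examples. Our results are about the original model, with both labels and no restriction on the rule.

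\subsection*{A word on the proofs.}

For Theorem~\ref{thm:intro-exact}(2) we use an idea of Ben-Neria, Kaplan and Peterzil \cite{BKP25}: the closed sets of an \emph{ordering system} form a family $\Ff$ of small sets which has finite VC-dimension and is nevertheless cofinal. We add to $\Ff$ the complements of its members. Cofinality then gives a typical sample two explanations. Either the positive points were drawn from a member of $\Ff$ and the negative ones from Lebesgue measure, or the other way around. A successful rule has to choose between these, and its choices assemble into a subset of a square whose vertical sections are conull and whose horizontal sections are null. Such a set exists exactly when $\Anull$ fails. Conversely, such a set lets a rule locate the atoms in a sample well enough to learn.

Full cofinality is what gives the equivalence in Theorem~\ref{thm:intro-exact}. For Theorem~\ref{thm:intro-chain} it is enough to cover sufficiently many finite sets, and we do so with two chains of different lengths.

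\section{Preliminaries and cofinal families}

Throughout, $X=[0,1]$ and $\lambda$ is Lebesgue measure. We write $\lambda^M$ and $\lambda^\omega$ for its powers, and $\mu^*$ for the outer measure associated with a measure $\mu$. Unless another measure is named, ``null'' and ``almost all'' refer to $\lambda$ or to the appropriate power. The set of entries of a sequence $a$ is $\ran(a)$.

\subsection{Learning rules}

A family $\Cc$ \emph{shatters} a set $s$ if every subset of $s$ has the form $s\cap C$ with $C\in\Cc$. The VC-dimension $\VC(\Cc)$ is the supremum of the sizes of the finite sets which $\Cc$ shatters.

\begin{defn}\label{def:learn}
Let $\Cc$ be a nonempty family of Borel subsets of a standard Borel space $\Omega$, and let $\Pp$ be a set of Borel probability measures on $\Omega$.
\begin{enumerate}
\item A \emph{sample} is a finite sequence of elements of $\Omega\times\{0,1\}$. For $z\in\Omega^m$ and $C\subseteq\Omega$, let $z^C$ be the sample $((z_k,1_C(z_k)))_{k<m}$.
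\item A \emph{rule} is any function $L$ which assigns a set $L(S,r)\subseteq\Omega$ to each sample $S$ and each \emph{seed} $r\in X^\omega$. It is \emph{deterministic} if it does not depend on $r$, and \emph{proper} if its values lie in $\Cc$.
\item The rule $L$ \emph{learns $\Cc$ under $\Pp$} if for all $\eps,\delta>0$ the following holds for all large enough $m$. For every $C\in\Cc$ and $\mu\in\Pp$,
\[
(\mu^m\times\lambda^\omega)^*\big\{(z,r):\mu^*(L(z^C,r)\sd C)>\eps\big\}\leq\delta.
\]
\end{enumerate}
We say that $\Cc$ is \emph{learnable under $\Pp$} if such a rule exists, and \emph{learnable} if this holds when $\Pp$ consists of all Borel probability measures.
\end{defn}

\begin{rem}
The rules of \cite{Pes11,Pes13} are proper and deterministic, and their error is required to be a measurable function of $z$. A family which is learnable in that sense is learnable in ours, so our negative results apply to both notions. Our positive result, Theorem~\ref{thm:positive}, bounds the outer probability of failure and does not assert that the error is measurable.
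\end{rem}

We will use the $\eps$-net theorem only for countable families, where no measurability problem arises.

\begin{fct}[{\cite{VC71,HW87,BEHW89}}]\label{fct:net}
For $d\geq1$ and $0<\eps,\delta<1/2$ there is a number
\[
m_0(d,\eps,\delta)=O\Big(\frac1\eps\Big(d\log\frac1\eps+\log\frac1\delta\Big)\Big)
\]
with the following property. Suppose $\Hh$ is a countable family of Borel subsets of $X$ with $\VC(\Hh)\leq d$, $\mu$ is a Borel probability measure, and $m\geq m_0(d,\eps,\delta)$. Then with $\mu^m$-probability at least $1-\delta$, the set $\ran(z)$ meets every $H\in\Hh$ with $\mu(H)>\eps$.
\end{fct}

\subsection{Ordering systems}

The next definition and proposition are from \cite[Sections 2 and 4]{BKP25}, which builds on \cite{BHMSY19,BBNKS}. We phrase the definition recursively and include the short proof of the case we need.

\begin{defn}
A \emph{$1$-ordering system} on a set $Z$ is a well-order of $Z$, and its \emph{closed} sets are the initial segments. For $n>1$, an \emph{$n$-ordering system} on $Z$ is a well-order $<$ of $Z$ together with an $(n-1)$-ordering system on $Z_{<x}=\{y:y<x\}$ for each $x\in Z$. A set $F\subseteq Z$ is \emph{closed} if for each $x\in F$, the set $F\cap Z_{<x}$ is closed in the system attached to $x$.
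\end{defn}

\begin{prop}[\cite{BKP25}]\label{prop:cofinal}
Suppose $1\leq n<\omega$ and $|Z|\leq\aleph_n$. There is an $n$-ordering system on $Z$ in which every countable set is contained in a countable closed set. The closed sets of any $n$-ordering system have VC-dimension at most $n$.
\end{prop}

\begin{proof}
We prove both statements by induction on $n$. For the second, initial segments do not shatter a pair. Suppose $n>1$ and the closed sets shatter a set $s$ of size $n+1$, and let $x=\max s$. Then the closed sets which contain $x$ shatter $s\setminus\{x\}$. Hence so do the closed sets of the system attached to $x$, contrary to the induction hypothesis.

For the first statement, well-order $Z$ in type at most $\omega_n$. If $n=1$, this suffices. If $n>1$, attach to each $x$ a system on $Z_{<x}$ given by the induction hypothesis. Let $F_0$ be countable. Given a countable $F_k$, choose for each $x\in F_k$ a countable set $F_{k,x}\supseteq F_k\cap Z_{<x}$ which is closed in the system attached to $x$, and let $F_{k+1}=F_k\cup\bigcup_{x\in F_k}F_{k,x}$. The set $F=\bigcup_kF_k$ is countable. If $x\in F_j$, then $F\cap Z_{<x}$ is the increasing union of the sets $F_{k,x}$ for $k\geq j$. An increasing union of closed sets is closed in any ordering system, by an immediate induction. So $F$ is closed.
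\end{proof}

\begin{nota}
For a family $\Ff$ of subsets of $X$, let $\Ff^\pm=\Ff\cup\{X\setminus F:F\in\Ff\}$.
\end{nota}

\begin{lem}\label{lem:pm}
If $\VC(\Ff)\leq n$ then $\VC(\Ff^\pm)\leq 2n+1$.
\end{lem}

\begin{proof}
Split a set $s$ of size $2n+2$ into sets $s_0,s_1$ of size $n+1$. Choose $t_i\subseteq s_i$ which is not of the form $s_i\cap F$ with $F\in\Ff$, and let $t=t_0\cup(s_1\setminus t_1)$. If $t=s\cap F$ then $t_0=s_0\cap F$, and if $t=s\setminus F$ then $t_1=s_1\cap F$. So $\Ff^\pm$ does not shatter $s$.
\end{proof}

\subsection{Null sets and symmetry}

There is a Borel bijection between $X^\omega$ and $X$ which takes $\lambda^\omega$ to $\lambda$ \cite[Theorem 17.41]{Kec95}. We may therefore replace $X$ by $X^\omega$ in $\Anull$, and likewise in the next notion. A \emph{Sierpi\'nski set} is an uncountable set whose intersection with every null set is countable.

The following observations go back to Sierpi\'nski and Freiling \cite{Fre86}. See \cite{CL03} for the connection with Fubini's theorem for non-measurable functions.

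\begin{rem}\label{rem:freiling}${}$
\begin{enumerate}
\item If there is a Sierpi\'nski set $Z$ of size at least $\aleph_2$, then $\Anull$ holds. Given $f$, take $Y\subseteq Z$ of size $\aleph_1$, then $x\in Z\setminus\bigcup_{y\in Y}f(y)$, and then $y\in Y\setminus f(x)$.
\item If $X$ is the union of a well-ordered increasing chain of null sets, then $\Anull$ fails: let $f(x)$ be the first member of the chain which contains $x$. This happens if all sets of size less than $2^{\aleph_0}$ are null, and also if $X$ is a union of $\aleph_1$ null sets.
\end{enumerate}
\end{rem}

\section{Tests and paradoxical sets}

In this section we extract from a learning rule a set which violates the conclusion of Fubini's theorem. We will need very little from the rule: only that it tells null targets from conull ones.

\begin{nota}
For $0<M<\omega$ and $a\in X^M$, let
\[
\mu_a=\frac12\lambda+\frac1{2M}\sum_{i<M}\delta_{a_i},
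\]
where $\delta_x$ is the point mass at $x$. Note that $\mu_a\in\Pp_0$.
\end{nota}

\begin{defn}\label{def:test}
A \emph{test} is any function $T$ which assigns a value $T(S,r)\in\{0,1\}$ to each sample $S$ from $X$ and each seed $r$. A family $\Cc$ of Borel subsets of $X$ is \emph{testable} if there is a test $T$ such that for every $\delta>0$ there is $m\geq1$ with
\begin{equation}\label{eq:test}
(\mu_a^m\times\lambda^\omega)^*\big\{(z,r):T(z^C,r)\neq\lambda(C)\big\}\leq\delta
\end{equation}
for all nonempty finite tuples $a$ and all $C\in\Cc$ with $\lambda(C)\in\{0,1\}$.
\end{defn}

\begin{lem}\label{lem:test}
Each of the following implies that $\Cc$ is testable.
\begin{enumerate}
\item The family $\Cc$ is learnable under $\Pp_0$.
\item The family $\{C\times X:C\in\Cc\}$ is learnable under the non-atomic Borel probability measures on $X^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Given a rule $L$, let $T(S,r)=1$ if and only if $\lambda^*(L(S,r))\geq1/2$. Since $\mu_a\geq\lambda/2$, a set $H$ with $\mu_a^*(H\sd C)\leq1/5$ satisfies $\lambda^*(H\sd C)\leq2/5$. Then $\lambda^*(H)\leq2/5$ if $C$ is null, and $\lambda^*(H)\geq3/5$ if $C$ is conull. So \eqref{eq:test} follows from Definition~\ref{def:learn} with $\eps=1/5$.

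(2) Split the seed $r$ into its even and odd parts $u,r'\in X^\omega$. Given a sample $S=((z_k,e_k))_{k<m}$, let $S'=(((z_k,u_k),e_k))_{k<m}$, and let $T(S,r)=1$ if and only if $(\lambda^2)^*(L(S',r'))\geq1/2$. The Borel map $(z,r)\mapsto((z_k,u_k)_{k<m},r')$ takes $\mu_a^m\times\lambda^\omega$ to $(\mu_a\times\lambda)^m\times\lambda^\omega$, so taking preimages under it does not increase outer measure. The measure $\mu_a\times\lambda$ is non-atomic and is at least $\lambda^2/2$. Now conclude as in (1).
\end{proof}

The next lemma rests on the familiar birthday estimate: $m$ draws from a random set of size $M\gg m^2$ look like $m$ draws from $\lambda$.

\begin{lem}\label{lem:finite}
Suppose $\Cc$ is testable and $\delta>0$. There are $0<M<\omega$ and $R\subseteq X^M\times X^M$ such that:
\begin{enumerate}
\item If $a\in X^M$ and $\ran(a)$ is contained in a null member of $\Cc$, then $\{b:(a,b)\notin R\}$ has outer measure at most $4\delta$.
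\item If $b\in X^M$ and $\ran(b)$ is disjoint from a conull member of $\Cc$, then $\{a:(a,b)\in R\}$ has outer measure at most $4\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T$ and $m$ be as in Definition~\ref{def:test}, and fix $M\geq m^2/\delta$. Let $w=(e,i)$ range over the finite set $\{0,1\}^m\times\{0,\dots,M-1\}^m$ with the uniform distribution, and write $\mathbb{E}_w$ for the average over $w$. The probability that $i$ is not injective is at most $m^2/M\leq\delta$.

For $a,b\in X^M$ define $z(a,b,w)\in X^m$ by
\[
z(a,b,w)_k=\begin{cases}a_{i_k}&\text{if }e_k=1,\\ b_{i_k}&\text{if }e_k=0,\end{cases}
\]
and let $S(a,b,w)$ be the sample $((z(a,b,w)_k,e_k))_{k<m}$. Thus
\begin{equation}\label{eq:labels}
S(a,b,w)=z(a,b,w)^C\quad\text{whenever $\ran(a)\subseteq C$ and $\ran(b)\cap C=\emptyset$.}
\end{equation}
Define
\[
p(a,b)=\mathbb{E}_w\,(\lambda^\omega)^*\{r:T(S(a,b,w),r)=0\},\qquad R=\{(a,b):p(a,b)\geq1/2\}.
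\]

(1) Fix $a$ and a null $C\in\Cc$ containing $\ran(a)$. By \eqref{eq:test} there is a Borel set $E\subseteq X^m\times X^\omega$, of $(\mu_a^m\times\lambda^\omega)$-measure at most $\delta$, which contains every $(z,r)$ with $T(z^C,r)=1$. Write $E_z=\{r:(z,r)\in E\}$, and let
\[
\varphi(z)=\lambda^\omega(E_z),\qquad g(b)=\mathbb{E}_w\,\varphi(z(a,b,w)).
\]
These are Borel functions with values in $[0,1]$, and $\int\varphi\,d\mu_a^m\leq\delta$.

We claim that $\int g\,d\lambda^M\leq2\delta$. For $u\in X^m$, let $z'(u,w)_k$ be $a_{i_k}$ if $e_k=1$ and $u_k$ if $e_k=0$. When $u$ has distribution $\lambda^m$ and is independent of $w$, the tuple $z'(u,w)$ has distribution $\mu_a^m$. Moreover, for each fixed $w$ with $i$ injective, the distribution of $z(a,b,w)$ for $b\sim\lambda^M$ equals that of $z'(u,w)$ for $u\sim\lambda^m$. The remaining $w$ contribute at most $\delta$. Hence
\[
\int g\,d\lambda^M\leq\delta+\int\varphi\,d\mu_a^m\leq2\delta.
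\]
By Markov's inequality, $\lambda^M\{b:g(b)\geq1/2\}\leq4\delta$.

Almost every $b$ satisfies $\ran(b)\cap C=\emptyset$. For such $b$, \eqref{eq:labels} shows that $T(S(a,b,w),r)=0$ for all $r\notin E_{z(a,b,w)}$, so $p(a,b)\geq1-g(b)$. If in addition $g(b)<1/2$, then $(a,b)\in R$. This proves (1).

(2) Fix $b$ and a conull $C\in\Cc$ disjoint from $\ran(b)$. This time take a Borel set $E$, of $(\mu_b^m\times\lambda^\omega)$-measure at most $\delta$, which contains every $(z,r)$ with $T(z^C,r)=0$. Define $\varphi$ as before, and let $g(a)=\mathbb{E}_w\,\varphi(z(a,b,w))$. The same computation, with the roles of the labels $0$ and $1$ exchanged, gives $\lambda^M\{a:g(a)\geq1/2\}\leq4\delta$. Almost every $a$ satisfies $\ran(a)\subseteq C$. For such $a$, \eqref{eq:labels} shows that $\{r:T(S(a,b,w),r)=0\}\subseteq E_{z(a,b,w)}$, so $p(a,b)\leq g(a)$. If in addition $g(a)<1/2$, then $(a,b)\notin R$.
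\end{proof}

Passing to infinite sequences removes the error term.

\begin{nota}
Let $\In(\Cc)$ be the set of $a\in X^\omega$ such that every finite subset of $\ran(a)$ is contained in a null member of $\Cc$. Let $\Out(\Cc)$ be the set of $b\in X^\omega$ such that every finite subset of $\ran(b)$ is disjoint from some conull member of $\Cc$.
\end{nota}

\begin{prop}\label{prop:paradox}
Suppose $\Cc$ is testable. Then there is $R\subseteq X^\omega\times X^\omega$ such that:
\begin{enumerate}
\item For every $a\in\In(\Cc)$, the set $\{b:(a,b)\notin R\}$ is null.
\item For every $b\in\Out(\Cc)$, the set $\{a:(a,b)\in R\}$ is null.
\end{enumerate}
\end{prop}

\begin{proof}
Let $M_k$ and $R_k$ be given by Lemma~\ref{lem:finite} for $\delta=2^{-k}$. Put $(a,b)\in R$ if $(a\restriction M_k,b\restriction M_k)\in R_k$ for all but finitely many $k$.

Let $a\in\In(\Cc)$. The set of $b\in X^\omega$ with $(a\restriction M_k,b\restriction M_k)\notin R_k$ is contained in a Borel set of measure at most $4\cdot2^{-k}$. Every $b$ with $(a,b)\notin R$ lies in infinitely many of these Borel sets, so (1) follows from the Borel--Cantelli lemma. Now let $b\in\Out(\Cc)$. The set of $a$ with $(a\restriction M_k,b\restriction M_k)\in R_k$ is contained in a Borel set of measure at most $4\cdot2^{-k}$. Every $a$ with $(a,b)\in R$ lies in infinitely many of these, and (2) follows in the same way.
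\end{proof}

\begin{cor}\label{cor:criterion}
Suppose $Y\subseteq\In(\Cc)$ is not null, and $\Out(\Cc)$ cannot be covered by $|Y|$ null sets. Then $\Cc$ is not testable.
\end{cor}

\begin{proof}
Otherwise, let $R$ be as in Proposition~\ref{prop:paradox}. By (1) there is $b\in\Out(\Cc)$ with $(a,b)\in R$ for all $a\in Y$. By (2), $Y$ is null.
\end{proof}

\section{Symmetry and mixed distributions}

Here we prove Theorem~\ref{thm:intro-exact}, starting with its positive half. The rule of Fact~\ref{fct:pestov} is built from a well-order of the family. Ours uses a counterexample to $\Anull$ to order the points of the sample, in such a way that the atoms almost surely come below all the other points.

\begin{thm}\label{thm:positive}
Suppose $\Anull$ fails, and $\Cc$ is a nonempty family of Borel subsets of $X$ with $\VC(\Cc)\leq d$, where $1\leq d<\omega$. Then a proper deterministic rule learns $\Cc$ under $\Pp_0$. Samples of size $m\geq m_0(d,\eps/3,\delta/2)$ suffice for accuracy $\eps$ and confidence $1-\delta$.
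\end{thm}

\begin{proof}
Fix $f$ assigning a null set to each point, such that $x\in f(y)$ or $y\in f(x)$ for all $x,y\in X$. Call a subset $t$ of a finite set $s\subseteq X$ an \emph{upper part} of $s$ if $y\notin f(x)$ whenever $y\in t$ and $x\in s\setminus t$. The upper parts of $s$ are linearly ordered by inclusion. Indeed, if $t,t'$ are upper parts, $y\in t\setminus t'$ and $x\in t'\setminus t$, then $y\notin f(x)$ and $x\notin f(y)$.

The pseudometric $\lambda(C\sd C')$ on the Borel sets is separable, so we may fix a countable dense $\Dd\subseteq\Cc$. Let $S$ be a sample and $s$ its set of points. Call $(C',t)$ a \emph{candidate} for $S$ if:
\begin{enumerate}
\item[(a)] $C'\in\Cc$ agrees with all the labels of $S$;
\item[(b)] $t$ is an upper part of $s$;
\item[(c)] for every $\eta>0$ there is $D\in\Dd$ with $\lambda(D\sd C')<\eta$ and $D\cap t=C'\cap t$.
\end{enumerate}
The rule chooses a candidate $(C',t)$ with $|t|$ as large as possible and returns $C'$. If there is no candidate, it returns a fixed member of $\Cc$.

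Fix $C\in\Cc$, $\mu\in\Pp_0$, $0<\eps,\delta<1$ and $m\geq m_0(d,\eps/3,\delta/2)$. Let $A$ be the countable set of atoms of $\mu$. The measure $\nu(B)=\mu(B\setminus A)$ is absolutely continuous. Choose a finite $A_0\subseteq A$ with $\mu(A\setminus A_0)\leq\eps/3$, and choose $D_j\in\Dd$ with $\sum_j\lambda(D_j\sd C)<\infty$. Let $N$ be a Lebesgue null Borel set containing
\[
\bigcup_{x\in A}f(x)\ \cup\ \limsup_j\,(D_j\sd C).
\]
Then $\mu(N\setminus A)=\nu(N)=0$. The families
\[
\Hh_0=\{(C''\sd C)\cap A_0:C''\in\Cc\},\qquad \Hh_1=\{(D\sd C)\setminus A:D\in\Dd\}
\]
are countable. They have VC-dimension at most $d$, since neither taking the symmetric difference with a fixed set nor intersecting with a fixed set increases the dimension. By Fact~\ref{fct:net}, there is a Borel set of $\mu^m$-measure at least $1-\delta$ on which $s=\ran(z)$ has the following two properties:
\begin{enumerate}
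\item[(i)] $s$ is disjoint from $N\setminus A$;
\item[(ii)] $s$ meets every $H\in\Hh_0\cup\Hh_1$ with $\mu(H)>\eps/3$.
\end{enumerate}
Fix such a $z$, and let $t_0=s\setminus A$. By (i), $t_0$ is disjoint from $N$. So $t_0$ is an upper part of $s$, and $D_j\cap t_0=C\cap t_0$ for all large $j$. Thus $(C,t_0)$ is a candidate for $z^C$. Let $(C',t)$ be the candidate chosen by the rule. Then $|t|\geq|t_0|$, and since upper parts are comparable, $t\supseteq t_0$.

By (a), $s$ is disjoint from $C'\sd C$, so (ii) gives $\mu((C'\sd C)\cap A_0)\leq\eps/3$. By (c), there are $D'_j\in\Dd$ with $\lambda(D'_j\sd C')\to0$ which agree with $C'$, and hence with $C$, on $t_0$. So $s$ is disjoint from $(D'_j\sd C)\setminus A$, and (ii) gives $\nu(D'_j\sd C)\leq\eps/3$. By absolute continuity $\nu(D'_j\sd C')\to0$, and therefore $\nu(C'\sd C)\leq\eps/3$. Altogether,
\[
\mu(C'\sd C)\leq\nu(C'\sd C)+\mu((C'\sd C)\cap A_0)+\mu(A\setminus A_0)\leq\eps.\qedhere
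\]
\end{proof}

For the converse we use the cofinal family.

\begin{thm}\label{thm:exact}
Suppose $2^{\aleph_0}=\aleph_n$ with $n<\omega$. Let $\Ff$ be the family of countable closed sets of an $n$-ordering system on $X$ as in Proposition~\ref{prop:cofinal}. Then $\VC(\Ff^\pm)\leq2n+1$, and the following are equivalent.
\begin{enumerate}
\item $\Anull$ fails.
\item Every VC-class of Borel subsets of $X$ is learnable under $\Pp_0$ by a proper deterministic rule.
\item $\Ff^\pm$ is learnable under $\Pp_0$.
\item $\Ff^\pm$ is testable.
\end{enumerate}
\end{thm}

\begin{proof}
The bound follows from Proposition~\ref{prop:cofinal} and Lemma~\ref{lem:pm}. Since the members of $\Ff^\pm$ are Borel, it shows that (2) implies (3). Theorem~\ref{thm:positive} shows that (1) implies (2), and Lemma~\ref{lem:test} shows that (3) implies (4).

Assume (4). Every finite subset of $X$ is contained in a member of $\Ff$, and the members of $\Ff$ are null. Hence $\In(\Ff^\pm)=\Out(\Ff^\pm)=X^\omega$. Let $R$ be given by Proposition~\ref{prop:paradox}. For every $a\in X^\omega$, the set
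\[
f(a)=\{b:(a,b)\notin R\}\cup\{b:(b,a)\in R\}
\]
is null. Given $a$ and $b$, either $(a,b)\notin R$ and then $b\in f(a)$, or $(a,b)\in R$ and then $a\in f(b)$. So $\Anull$ fails.
\end{proof}

\begin{rem}\label{rem:limit}
The assumption $2^{\aleph_0}<\aleph_\omega$ is the limit of this construction. By \cite[Proposition 3.3 and Remark 3.7]{BBNKS}, a family of countable subsets of a set of size $\aleph_n$, $n\geq1$, which covers every finite set has VC-dimension at least $n$.
\end{rem}

\section{Random reals and chains of Borel sets}

We now turn to consistency results. All we need about random reals is contained in the following standard fact; see \cite{Kun84} or \cite[Chapter 3]{BJ95}.

\begin{fct}\label{fct:random}
Let $\kappa$ be an uncountable cardinal. Force over $V$ with the measure algebra of $(X^\omega)^\kappa$, and let $(r_\alpha)_{\alpha<\kappa}$ be the generic sequence of elements of $X^\omega$.
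\begin{enumerate}
\item Cardinals are preserved, and in the extension $2^{\aleph_0}=(\kappa^{\aleph_0})^V$.
\item No $r_\alpha$ belongs to a null Borel set coded in $V$, and $\{r_\alpha:\alpha<\kappa\}$ is a Sierpi\'nski set of size $\kappa$.
\item\label{it:names} For every name $\dot N$ for a null subset of $X^\omega$ there is, in $V$, a null set $N\subseteq X^\omega$ such that $\Vdash\check b\notin\dot N$ for all $b\in X^\omega\setminus N$.
\end{enumerate}
\end{fct}

Item (\ref{it:names}) is an instance of Fubini's theorem. The set $\dot N$ is forced to lie in the generic section of a null Borel set $B\subseteq(X^\omega)^J\times X^\omega$, for some countable $J\subseteq\kappa$. One takes $N$ to be the set of $b$ for which $\{r:(r,b)\in B\}$ is not null.

\begin{cor}\label{cor:aleph-n}
For each $2\leq n<\omega$, it is consistent with ZFC that $2^{\aleph_0}=\aleph_n$ and the family $\Ff^\pm$ of Theorem~\ref{thm:exact} is not learnable under $\Pp_0$.
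\end{cor}

\begin{proof}
Apply Fact~\ref{fct:random} with $\kappa=\aleph_n$ over a model of the continuum hypothesis. In the extension $2^{\aleph_0}=\aleph_n$, and $\Anull$ holds by Remark~\ref{rem:freiling}(1).
\end{proof}

This already answers Question~\ref{que:main}. To bring the dimension down to $1$, we replace $\Ff$ by a chain of null sets. We use one chain for the null targets and a longer one for the complements of the conull targets.

\begin{thm}\label{thm:chain}
It is consistent with ZFC that there is a family $\Cc$ of $\aleph_2$ many $F_\sigma$ subsets of $X$ which is linearly ordered by inclusion and is not testable. In particular, $\VC(\Cc)=1$ and $\Cc$ is not learnable under $\Pp_0$.
\end{thm}

\begin{proof}
Let $V$ satisfy Martin's Axiom and $2^{\aleph_0}=\aleph_2$, so that in $V$ the union of $\aleph_1$ null sets is null. Enumerate $X$ as $\{x_\gamma:\gamma<\omega_2\}$. By recursion on $\gamma<\omega_2$, choose a null $G_\delta$ set $B_\gamma$ which contains $x_\gamma$ and properly contains $\bigcup_{\beta<\gamma}B_\beta$. For every $b\in X^\omega\cap V$ there is $\gamma$ with $\ran(b)\subseteq B_\gamma$.

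Force as in Fact~\ref{fct:random} with $\kappa=\aleph_1$, and work in the extension. We keep the notation $B_\gamma$ for the $G_\delta$ set with the same code. By absoluteness these sets are still null and increasing, and they contain the same points of $V$ as before. Let
\[
A_\alpha=\bigcup_{\beta\leq\alpha}\ran(r_\beta),\qquad
\Cc=\{A_\alpha:\alpha<\omega_1\}\cup\{X\setminus B_\gamma:\gamma<\omega_2\}.
\]
Each $A_\alpha$ is countable, so all members of $\Cc$ are $F_\sigma$. The set $\{a\in X^\omega:\ran(a)\cap B_\gamma\neq\emptyset\}$ is a null Borel set coded in $V$, so it contains no $r_\beta$. Hence $A_\alpha\subseteq X\setminus B_\gamma$ for all $\alpha$ and $\gamma$, and $\Cc$ is a chain. A chain does not shatter a pair, so $\VC(\Cc)=1$.

The set $Y=\{r_\alpha:\alpha<\omega_1\}$ is contained in $\In(\Cc)$, has size $\aleph_1$ and is not null. The set $\Out(\Cc)$ contains $X^\omega\cap V$. By Corollary~\ref{cor:criterion}, it remains to show that $X^\omega\cap V$ is not covered by $\aleph_1$ null sets. Given such a family of null sets, take in $V$ a sequence $(\dot N_\xi)_{\xi<\omega_1}$ of names for them, each forced to be null. Let $N_\xi$ be given by Fact~\ref{fct:random}(\ref{it:names}). In $V$ the union of the $N_\xi$ is null, so some $b\in X^\omega\cap V$ lies outside it. This $b$ is forced to lie in no $\dot N_\xi$.

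Thus $\Cc$ is not testable, and the last statement follows from Lemma~\ref{lem:test}.
\end{proof}

\begin{rem}
Both parameters in Theorem~\ref{thm:chain} are optimal. A family of VC-dimension $0$ has a single member. A VC-class of Borel sets of size at most $\aleph_1$ is learnable in ZFC by the rule of \cite{Pes11}: enumerate it in type at most $\omega_1$ and return the first member which agrees with the sample. For a given target only countably many sets can be returned, so Fact~\ref{fct:net} applies.
\end{rem}

In \cite[Theorem 1.1]{Pes13}, Pestov shows under Martin's Axiom that a family of Borel sets is learnable under the non-atomic measures if and only if its \emph{VC-dimension modulo countable sets} is finite. This dimension is at most the usual one, so the next corollary shows that the criterion is not provable in ZFC.

\begin{cor}\label{cor:nonatomic}
It is consistent with ZFC that some chain of $F_\sigma$ subsets of $X^2$ is not learnable under the non-atomic Borel probability measures.
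\end{cor}

\begin{proof}
Take $\{C\times X:C\in\Cc\}$ for $\Cc$ as in Theorem~\ref{thm:chain}, and apply Lemma~\ref{lem:test}(2).
\end{proof}

Our last example is simple in a different way. Following Littlestone \cite{Lit88}, say that $\Cc$ is \emph{learnable online with $k$ mistakes} if there is a strategy for the following game which errs at most $k$ times, whatever the target $C\in\Cc$ is. Arbitrary points are presented one at a time, and for each of them the strategy predicts whether it lies in $C$ and is then told the answer.

\begin{prop}\label{prop:online}
Suppose there is a Sierpi\'nski set of size at least $\aleph_2$. Then there is a family of countable and co-countable subsets of $X$ which is learnable online with $3$ mistakes but is not learnable under $\Pp_0$.
\end{prop}

\begin{proof}
Let $Z_0\subseteq X^\omega$ be a Sierpi\'nski set of size $\aleph_2$. For each $x\in X$ the set $\{a:x\in\ran(a)\}$ is null. So the range of each member of $Z_0$ meets the ranges of only countably many others. By recursion, choose $Z\subseteq Z_0$ of size $\aleph_2$ whose members have pairwise disjoint ranges, and let $\Ff=\{\ran(a):a\in Z\}$. Then $Z\subseteq\In(\Ff^\pm)\cap\Out(\Ff^\pm)$. No subset of $Z$ of size $\aleph_1$ is null, and $\aleph_1$ null sets cover at most $\aleph_1$ members of $Z$. By Corollary~\ref{cor:criterion} and Lemma~\ref{lem:test}, $\Ff^\pm$ is not learnable under $\Pp_0$.

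For the online strategy, predict $0$ until the first mistake, at a point $x$ of the target. If $x$ lies in some $F\in\Ff$, then this $F$ is unique, and we predict according to $F$ until the next mistake. At that time, or at once if there is no such $F$, the target is known to be the complement of a member of $\Ff$. Now predict $1$ until the next mistake, at a point $y$. The target is the complement of the unique member of $\Ff$ containing $y$, so no further mistakes are needed.
\end{proof}

By Fact~\ref{fct:random}, the hypothesis of Proposition~\ref{prop:online} is consistent with the continuum being arbitrarily large.

\section{Conclusions and questions}

We collect Fact~\ref{fct:pestov}, Theorems~\ref{thm:positive}, \ref{thm:exact} and~\ref{thm:chain}, Corollary~\ref{cor:nonatomic} and Proposition~\ref{prop:online} in one statement. The consistency statements are relative to the consistency of ZFC alone.

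\begin{thm}\label{thm:main}
All families below consist of Borel sets.
\begin{enumerate}
\item\label{it:chain} It is consistent that a chain of $F_\sigma$ subsets of $X$ is not learnable, even under $\Pp_0$.
\item\label{it:indep} The statement that every VC-class on $X$ is learnable is independent of ZFC.
\item\label{it:positive} If $\Anull$ fails, then every VC-class on $X$ is learnable under $\Pp_0$ by a proper deterministic rule.
\item\label{it:exact} If $2^{\aleph_0}=\aleph_n$ with $n<\omega$, then the converse of (\ref{it:positive}) holds. It is witnessed by a single family of countable and co-countable sets of VC-dimension at most $2n+1$.
\item It is consistent that a family of VC-dimension $1$ on $X^2$ is not learnable under the non-atomic measures.
\item It is consistent, with arbitrarily large continuum, that a family on $X$ is learnable online with $3$ mistakes but is not learnable.
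\end{enumerate}
\end{thm}

Two questions remain. The first is suggested by Remark~\ref{rem:limit}.

\begin{que}
Suppose $2^{\aleph_0}>\aleph_\omega$. Does $\Anull$ imply that some VC-class of Borel sets is not learnable?
\end{que}

The proof of Theorem~\ref{thm:positive} relies on one reference measure which dominates the continuous parts of all the distributions considered.

\begin{que}
Does the failure of $\Anull$ imply that every VC-class of Borel sets is learnable under all Borel probability measures? Does this at least follow if every set of size less than $2^{\aleph_0}$ is null?
\end{que}

\end{document}
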